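# Cesàro mean distribution of group automata from Bessel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $G$ be a finite Abelian $p$-group and let $\varphi$ be the cellular automaton $(\varphi x)_n=\mu x_n+\nu x_{n+1}$ on $G^{\mathbb N}$, with $\mu$ and $\nu$ prime to $p$. Ferrari, Maass, Martínez and Ney proved that, starting from a chain with complete connections and summable decay with any given past, the Cesàro means of the iterates converge to the uniform product measure. We give a short self-contained proof. Changing one coordinate alters the initial measure by a bounded factor, while changes at suitably spaced sites act on the orbit through orthogonal functions of time. The theorem then follows from Bessel's inequality.*

**AMS Classification:** 60K35, 37B15, 60B15.

**Keywords:** group automata, chains with complete connections, Bessel's inequality.

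## 1.– Introduction and main results.

Fix a prime $p$, a finite Abelian group $(G,+)$ of order $q=p^r$, and two integers $\mu,\nu$ not divisible by $p$. Write $\lambda$ for the uniform measure on $G$, $\mathbb N=\{0,1,\dots\}$, and $\sigma$ for the shift $(\sigma x)_n=x_{n+1}$ on $G^{\mathbb N}$. We consider the automaton $\varphi\doteq\mu+\nu\sigma$, that is,
$$(\varphi x)_n=\mu x_n+\nu x_{n+1},\qquad n\in\mathbb N .$$
The iterates of a measure under $\varphi$ need not approach $\lambda^{\mathbb N}$. For the mod 2 sum one has $(\varphi^{2^k}x)_0=x_0+x_{2^k}$, so a biased Bernoulli measure shows the same nonzero bias at all the times $2^k$. One therefore averages over time. The *Cesàro mean distribution* of a probability measure $\eta$ on $G^{\mathbb N}$ is the weak limit
$$\mathcal M_\eta\doteq\lim_{M\to\infty}\frac1M\sum_{m=0}^{M-1}\eta\circ\varphi^{-m},$$
when it exists.

The initial measures are those of [FMMN]. Let $\mathbb P$ be a translation invariant probability measure on $G^{\mathbb Z}$. For each past $\underline w=(w_{-1},w_{-2},\dots)$, let $P(g\mid\underline w)$ be the conditional probability of $x_0=g$ given that past. The conditional law $\mathbb P_{\underline w}$ of $(x_n:n\in\mathbb N)$ is given, for every $\underline w$, by
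$$\mathbb P_{\underline w}\{x_0=g_0,\dots,x_n=g_n\}=\prod_{i=0}^{n}P(g_i\mid g_{i-1},\dots,g_0,\underline w).\tag{1.1}$$
Its expectation is denoted by $\mathbb E_{\underline w}$. The measure $\mathbb P$ has *complete connections* when
$$P(g\mid\underline w)>0\quad\text{for all } g \text{ and }\underline w,\tag{1.2}$$
and *summable decay* when
$$\sum_{m=0}^\infty\gamma_m<\infty,\qquad\text{where }\ \gamma_m\doteq\sup\left|\frac{P(g\mid\underline w)}{P(g\mid\underline v)}-1\right|.\tag{1.3}$$
The supremum runs over $g\in G$ and over the pasts with $v_i=w_i$ for $-m\le i\le-1$.

Cesàro convergence was first obtained for mod 2 sums and Bernoulli measures, by Miyamoto [M] and Lind [L]. The theorem below is due to Ferrari, Maass, Martínez and Ney [FMMN]. Their proof combines a regenerative construction of the chain, a renewal estimate, Lucas' theorem and the statistics of base $p$ digits.

A second route was opened by Pivato and Yassawi [PY1, PY2], who follow Lind in using characters. It has two parts. *Diffusion* says that, for a nontrivial character $\chi$, the number of sites involved in $\chi\circ\varphi^m$ tends to infinity along a set of times of density one. Later proofs of diffusion are in [HST] and [SS]. *Harmonic mixing* says that all characters involving many sites have a small integral. For the present class of measures it was established by Host, Maass and Martínez [HMM].

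The proof given here uses no regeneration, and it needs neither diffusion nor harmonic mixing.

**Theorem 1.4** ([FMMN])**.** *Let $G$ and $\varphi$ be as above, and suppose that the translation invariant probability measure $\mathbb P$ on $G^{\mathbb Z}$ satisfies (1.2) and (1.3). Then, for every past $\underline w$, the limit $\mathcal M_{\mathbb P_{\underline w}}$ exists and equals $\lambda^{\mathbb N}$.*

The proof has two ingredients: a comparison of the products (1.1) for two words differing in one letter (Section 2), and the congruence $(\mu+\nu X)^p\equiv\mu+\nu X^p \pmod p$ (Section 3). Bessel's inequality joins them in Section 4.

The idea of summing the square of an exponential sum over translates of the starting point comes from Host's work on normal numbers [H]. What is added here, and is new to our knowledge, is that one-site translates at the positions $a+p^i$, for a suitable $a$, give exact orthogonality in time, and that this suffices for the theorem.

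## 2.– One-site changes for the initial measure.

Call $y\in G^{\mathbb N}$ a *one-site configuration* if exactly one of its coordinates is nonzero. The next lemma is the usual bounded distortion estimate (compare [B]). It is all we need to know about the chain.

**Lemma 2.1.** *There is a constant $C<\infty$ such that*
$$\mathbb E_{\underline w}F(x)\le C\,\mathbb E_{\underline w}F(x+y)\tag{2.2}$$
*for every one-site configuration $y$ and every function $F\ge0$ depending on finitely many coordinates.*

**Proof.** By (1.2) and (1.3),
$$c\doteq\inf_{g,\underline v}P(g\mid\underline v)\ \ge\ (1+\gamma_0)^{-1}\min_gP(g\mid\underline w)>0,$$
and $C\doteq c^{-1}\prod_{m\ge0}(1+\gamma_m)$ is finite.

Let $t$ be the site where $y$ is nonzero, and take $n\ge t$ such that $F$ depends only on $x_0,\dots,x_n$. For a word $u\in G^{n+1}$ let $\pi(u)$ be its probability (1.1), and regard $y$ as such a word. Compare the factors of $\pi(u)$ with those of $\pi(u-y)$. For $i<t$ they are equal. For $i=t$ their ratio is at most $c^{-1}$. For $i>t$ the two pasts share their $i-t-1$ most recent letters, so the ratio is at most $1+\gamma_{i-t-1}$. Hence $\pi(u)\le C\pi(u-y)$. Multiplying by $F(u)$ and summing over $u$ gives (2.2). $\square$

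## 3.– An orthogonality Lemma.

A *character* of $G^{\mathbb N}$ is a function $\chi(x)=\prod_{t\in\mathbb N}\chi_t(x_t)$, where the $\chi_t$ are homomorphisms from $G$ to the unit circle, all but finitely many of them trivial. It satisfies $\chi(x+y)=\chi(x)\chi(y)$.

The example to keep in mind is the mod 2 sum with $\chi(x)=(-1)^{x_0}$. If $y_i$ has a single $1$, at the site $2^i$, then $(\varphi^my_i)_0=\binom m{2^i}\bmod 2$ is the $i$-th binary digit of $m$. So the functions $m\mapsto\chi(\varphi^my_i)$ are the Rademacher functions, which are orthogonal. For the general case put $L_j\doteq(p-1)p^j$.

**Lemma 3.1.** *For every nontrivial character $\chi$ there are one-site configurations $y_0,y_1,\dots$ such that the functions $\rho_i(m)\doteq\chi(\varphi^my_i)$ satisfy*
$$\sum_{m=0}^{M-1}\rho_j(m)\overline{\rho_i(m)}=0\qquad\text{whenever } i<j \text{ and } L_{j+1} \text{ divides } M.$$

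**Proof.** Among the elements $h\in G$ with $\chi_t(h)\ne1$ for some $t$, choose one of least order. Since $ph$ has smaller order, $\chi_t(h)^p=1$ for all $t$. Let $a$ be the first site with $\chi_a(h)\neq1$. Then $\zeta\doteq\chi_a(h)$ is a primitive $p$-th root of unity. Let $y_i$ have the value $h$ at the site $a+p^i$ and $0$ elsewhere.

Each application of $\sigma$ moves the letter $h$ one step to the left, until it disappears. Thus $\chi(\sigma^ny_i)$ is always a $p$-th root of unity, equal to $\zeta$ for $n=p^i$ and to $1$ for $n>p^i$. In other words, the homomorphism
$$\Lambda_i(Q)\doteq\chi\big(Q(\sigma)y_i\big)$$
from $(\mathbb Z[X],+)$ to the unit circle satisfies
$$\Lambda_i(X^{p^i})=\zeta,\qquad\Lambda_i=1\ \text{ on the ideal }(p,X^{p^i+1}).\tag{3.2}$$
Also $\rho_i(m)=\Lambda_i(f^m)$, where $f\doteq\mu+\nu X$.

Fix $i<j$ and compute modulo $(p,X^{p^j+1})$. The binomial formula and Fermat's little theorem give
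$$f^{L_j}\equiv(\mu+\nu X^{p^j})^{p-1}\equiv1-\mu^{p-2}\nu X^{p^j}.$$
Raise this to the power $s\in\mathbb N$ and multiply by $f^m$, whose constant term is $\mu^m$. We get
$$f^{m+sL_j}\equiv f^m+s\,b_mX^{p^j},\qquad b_m\doteq-\mu^{m+p-2}\nu .$$
By (3.2), and because $p^j\ge p^i+1$,
$$\rho_j(m+sL_j)=\zeta^{sb_m}\rho_j(m),\qquad\rho_i(m+sL_j)=\rho_i(m).$$
The sum in the statement is therefore
$$\sum_{m=0}^{L_j-1}\rho_j(m)\overline{\rho_i(m)}\sum_{s=0}^{M/L_j-1}\zeta^{sb_m}.$$
Every inner sum vanishes, since $p$ divides $M/L_j$ and does not divide $b_m$. $\square$

## 4.– Convergence of the Cesàro means.

**Proof of Theorem 1.4.** Let $\chi$ be a nontrivial character, take $y_i$ and $\rho_i$ from Lemma 3.1, and put
$$A_M(x)\doteq\frac1M\sum_{m=0}^{M-1}\chi(\varphi^mx).$$
Since $\varphi$ is additive,
$$A_M(x+y_i)=\frac1M\sum_{m=0}^{M-1}\chi(\varphi^mx)\,\rho_i(m).\tag{4.1}$$

Fix $k\ge1$ and suppose first that $L_k$ divides $M$. By Lemma 3.1, the vectors $\overline{\rho_0},\dots,\overline{\rho_{k-1}}$ are orthonormal in $\mathbb C^M$ for the inner product $\frac1M\sum_{m<M}u(m)\overline{v(m)}$. The numbers (4.1) are the coefficients along them of the unit vector $(\chi(\varphi^mx):m<M)$. Bessel's inequality gives
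$$\sum_{i=0}^{k-1}|A_M(x+y_i)|^2\le1\qquad\text{for every }x\in G^{\mathbb N}.$$
Applying Lemma 2.1 to $F=|A_M|^2$ and to each $y_i$, we obtain
$$k\,\mathbb E_{\underline w}|A_M(x)|^2\le C\sum_{i=0}^{k-1}\mathbb E_{\underline w}|A_M(x+y_i)|^2\le C.$$

For an arbitrary $M\ge L_k$, let $M'$ be the largest multiple of $L_k$ not exceeding $M$. Then $|A_M|\le|A_{M'}|+L_k/M$, so $\mathbb E_{\underline w}|A_M|\le\sqrt{C/k}+L_k/M$. Letting $M\to\infty$ and then $k\to\infty$ yields
$$\lim_{M\to\infty}\mathbb E_{\underline w}\left|\frac1M\sum_{m=0}^{M-1}\chi(\varphi^mx)\right|=0.\tag{4.2}$$

Finally, let $B=\{x_0=g_0,\dots,x_{n-1}=g_{n-1}\}$ be a cylinder. By Fourier inversion on the finite group $G^n$, its indicator is the constant $q^{-n}$ plus a finite linear combination of nontrivial characters. Hence (4.2) implies
$$\lim_{M\to\infty}\frac1M\sum_{m=0}^{M-1}\mathbb P_{\underline w}\{\varphi^mx\in B\}=q^{-n}=\lambda^{\mathbb N}(B),$$
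which is the assertion. $\square$

**Remark 4.3.** The same argument gives convergence in density, which is the form of the conclusion in [PY1, PY2]. Indeed, the proof of (4.2) is unchanged if $\chi(\varphi^mx)$ is multiplied by a constant $c_m$ of modulus one. Choosing $c_m$ so that $c_m\mathbb E_{\underline w}\chi(\varphi^mx)\ge0$ gives $\frac1M\sum_{m<M}|\mathbb E_{\underline w}\chi(\varphi^mx)|\to0$. Therefore, for every cylinder $B$,
$$\frac1M\sum_{m=0}^{M-1}\big|\mathbb P_{\underline w}\{\varphi^mx\in B\}-\lambda^{\mathbb N}(B)\big|\longrightarrow0 .$$

**Remark 4.4.** The proof applies to every probability measure on $G^{\mathbb N}$ satisfying (2.2), and such a measure need not be harmonically mixing. For $G=\mathbb Z/2\mathbb Z$, cut $\mathbb N$ into intervals $I_1,I_2,\dots$ with $|I_n|=n$, and put $\xi_n(x)\doteq\prod_{t\in I_n}(-1)^{x_t}$. Let the blocks be independent, the $n$-th one having density $1+\frac12\xi_n$ with respect to the uniform measure. Then (2.2) holds with $C=3$, although the character $\xi_n$ involves $n$ sites and has integral $\frac12$.
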